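\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\ta}{\operatorname{tree-\alpha}}
\newcommand{\sm}{\setminus}
\newcommand{\claim}[2]{\par\medskip\noindent\emph{(#1) #2}\par\smallskip}
\def\dd{\hbox{-}}

\title[Treewidth and degree in even-hole-free graphs]{Treewidth and maximum degree in even-hole-free graphs: the optimal bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abrishami, Chudnovsky and Vu\v{s}kovi\'c proved that the treewidth of an even-hole-free graph is bounded by a function of its maximum degree $\Delta$, and later work reduced this function to $O(\Delta)$. Complete graphs attain the linear bound, but they leave open how the treewidth depends on the degree when the clique number $\omega$ is smaller.

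We show that the treewidth is $O(\omega\log(4\Delta/\omega))$. This is best possible, up to an absolute constant factor, for all $3\le\omega\le\Delta+1$. We also show that even-hole-free graphs with no induced $K_{1,t}$ have tree independence number $O(\log t)$. For $n$-vertex even-hole-free graphs this replaces the known bound $O(\log^{10}n)$ by the optimal bound $O(\log n)$. The results hold for all $C_4$-free odd-signable graphs.
\end{abstract}

\maketitle

\section{Introduction}

We consider only finite simple graphs, and logarithms are to base $2$. Induced cycles on four or more vertices are called \emph{holes}, and a graph whose holes all have odd length is \emph{even-hole-free}. A graph is \emph{odd-signable} if its edges can be given weights $0$ and $1$ so that all induced cycles have odd weight. We write $\C$ for the class of odd-signable graphs with no hole of length four. It contains all even-hole-free graphs.

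A \emph{tree decomposition} of a graph $G$ assigns a \emph{bag} $\chi(x)\subseteq V(G)$ to each node $x$ of a tree, so that
\begin{enumerate}[(i)]
\item the two ends of each edge of $G$ lie in a common bag, and
\item for each $v\in V(G)$, the nodes whose bags contain $v$ form a nonempty subtree.
\end{enumerate}
The \emph{treewidth} $\tw(G)$ is the least $k$ for which some tree decomposition has all bags of size at most $k+1$. The \emph{tree independence number} $\ta(G)$ is the least $k$ for which some tree decomposition has no stable set of size $k+1$ inside a bag \cite{DMS}.

Sintiari and Trotignon \cite{ST} constructed even-hole-free graphs, called layered wheels, with no $K_4$ and with arbitrarily large treewidth. These have vertices of large degree. Aboulker, Adler, Kim, Sintiari and Trotignon \cite{AAKST} conjectured that this is unavoidable, and Abrishami, Chudnovsky and Vu\v{s}kovi\'c proved it.

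\begin{theorem}[\cite{ACV}]\label{thm:acv}
The treewidth of a graph in $\C$ is bounded by a function of its maximum degree.
\end{theorem}

For maximum degree $\Delta$, their proof gives the bound $\Delta^{O(\Delta^3)}$. Korhonen \cite{Kor} extended the theorem to graphs that exclude a planar induced minor, and a polynomial bound for $\C$ follows from \cite{BHKM}. The best bound known to us is $O(\Delta)$. It follows from the next theorem, due to Chudnovsky, Gartland, Hajebi, Lokshtanov and Spirkl. Given nonnegative vertex weights $w$ with total $1$, a set $X$ is a \emph{$w$-balanced separator} if each component of $G\sm X$ has weight at most $\frac12$.

\begin{theorem}[\cite{XV}]\label{thm:dom}
There is an integer $d$ such that for every $G\in\C$ and every such $w$, there is a set $Y$ of at most $d$ vertices whose closed neighborhood $N[Y]$ is a $w$-balanced separator.
\end{theorem}

There are also bounds in terms of the number $n$ of vertices. Graphs in $\C$ with clique number $\omega$ have treewidth at most $c_\omega\log n$, for a constant $c_\omega$ depending on $\omega$ \cite{XV}. Even-hole-free graphs have tree independence number $O(\log^{10}n)$ \cite{TI4}, and it was left open there whether the exponent can be reduced. The bound $O(\log n)$ was recently proved for graphs with no theta, prism or pyramid \cite{TI8}; that class does not contain all even-hole-free graphs. Finally, by \cite{TI3}, graphs in $\C$ with no induced $K_{1,t}$ have bounded tree independence number, and Theorem~\ref{thm:dom} gives the bound $O(t)$.

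We prove the optimal form of Theorem~\ref{thm:acv}. Here and throughout, the constants implied by $O(\cdot)$ are absolute.

\begin{theorem}\label{thm:tw}
Let $2\le\omega\le\Delta+1$ be integers. If $G\in\C$ has maximum degree at most $\Delta$ and clique number at most $\omega$, then
\[\tw(G)=O\Bigl(\omega\log\frac{4\Delta}{\omega}\Bigr).\]
\end{theorem}

\begin{theorem}\label{thm:ta}
Let $t\ge2$. If $G\in\C$ has no induced $K_{1,t}$, then $\ta(G)=O(\log t)$.
\end{theorem}

Already for even-hole-free graphs, Theorem~\ref{thm:tw} is tight up to a constant factor for all $3\le\omega\le\Delta+1$, and Theorem~\ref{thm:ta} is tight for all $t$; see Theorem~\ref{thm:lower}. (When $\omega=2$ the treewidth is at most five \cite{CSHV}.)

Since $\Delta<n$, Theorem~\ref{thm:tw} contains the logarithmic bound of \cite{XV}, with $c_\omega$ linear in $\omega$. Theorem~\ref{thm:ta} gives $\ta(G)=O(\log n)$ for all $G\in\C$ with $n\ge2$. With the algorithms of \cite{DFGKM,DMS}, a maximum weight stable set of an even-hole-free graph can therefore be found in time $n^{O(\log n)}$.

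The proof has one more consequence. The \emph{diamond} is $K_4$ minus an edge.

\begin{theorem}\label{thm:diamond}
If $G\in\C$ has no induced diamond, then $\ta(G)=O(1)$.
\end{theorem}

For even-hole-free graphs, this was known when pyramids \cite{TI1} or large cliques \cite{XI} are excluded as well.

\subsection{Outline of the proof}

The three theorems are cases of one statement. From now on, $\mu(X)$ denotes either $|X|$ or the maximum size $\alpha(X)$ of a stable subset of $X$.

\begin{theorem}\label{thm:main}
Let $G\in\C$, and let $s\ge1$ and $h\ge0$ be integers with $\mu(K)\le s$ for every clique $K$. Suppose that either
\begin{enumerate}[(a)]
\item $\mu(N(v))\le 2^hs$ for every vertex $v$, or
\item $\mu(N(u)\cap N(v))\le s$ for every edge $uv$.
\end{enumerate}
Then $G$ has a tree decomposition in which every bag $B$ satisfies $\mu(B)=O((h+1)s)$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:tw}, \ref{thm:ta} and \ref{thm:diamond}]
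For the first, use (a) with $\mu(X)=|X|$, $s=\omega$ and $h=\lceil\log(2\Delta/\omega)\rceil$. For the second, use (a) with $\mu=\alpha$, $s=1$ and $h=\lceil\log t\rceil$. For the third, use (b) with $\mu=\alpha$, $s=1$ and $h=0$.
\end{proof}

As in \cite{XV,TI4}, Theorem~\ref{thm:dom} reduces the task to separating two non-adjacent vertices $a$ and $b$. Those papers do this with the central bags of \cite{ACV}, and the number of rounds depends on $n$. We use a halving argument inside the neighborhood of one vertex.

The main case is that of a \emph{link}. Here one path $R$ from $a$ to $b$ is given, and we need only meet those paths from $a$ to $b$, called \emph{routes}, that run through a set $W$ with no edges to the interior of $R$. We show that, after $O(1)$ cliques are deleted, a single neighbor of $a$ has a neighbor on every route. This lets us move the ends of a link, and it yields a vertex $v$ with at least three neighbors on every route. By a parity argument, deleting $O(1)$ further cliques raises ``three'' to ``eleven''. There is then room to cut the link into two links with no edges between their regions, such that $v$ still has three neighbors on every route of each. It suffices to deal with either one, and one of them has at most half of the remaining neighborhood of $v$. After $h$ rounds we can afford to delete what is left of $N(v)$.

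Section~\ref{sec:cliques} contains two covering lemmas. In Section~\ref{sec:tree} we obtain cutsets from the three-in-a-tree theorem, and in Section~\ref{sec:routes} we use them to find vertices with neighbors on all routes. The halving argument is in Section~\ref{sec:links}. Section~\ref{sec:pairs} removes the need for the path $R$, and Section~\ref{sec:final} completes the proof of Theorem~\ref{thm:main} and gives the lower bounds.

\subsection{Terminology and notation}

We identify a vertex set with the subgraph it induces. For a set $X$, we write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $N[X]=N(X)\cup X$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them, and \emph{complete} to each other if they are disjoint and all possible edges join them. A set \emph{avoids} $X$ if it is disjoint from $X$. All paths in $G$ are induced, and $P^*$ is the path $P$ without its ends.

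Let $\kappa(X)$ be the least number of cliques with union $X$. Both $\kappa$ and $\mu$ are monotone and subadditive, and $\mu(X\cup Y)=\mu(X)+\mu(Y)$ when $X$ and $Y$ are anticomplete. If $\mu(K)\le s$ for all cliques $K$, then $\mu(X)\le s\kappa(X)$.

A \emph{theta} consists of three paths between two non-adjacent vertices, with pairwise anticomplete interiors. An \emph{even wheel} consists of a hole and a further vertex with an even number, at least four, of neighbors in it. Odd-signable graphs contain neither as an induced subgraph \cite{CCKV}. Hence every $G\in\C$ has the following properties.
\begin{enumerate}[(P1)]
\item The common neighbors of two non-adjacent vertices form a clique.
\item Given three pairwise anticomplete connected sets, the vertices with a neighbor in each of them form a clique.
\item If a vertex outside a hole has two non-adjacent neighbors in it, then it has an odd number of neighbors in it.
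\end{enumerate}

\section{Covering by cliques}\label{sec:cliques}

This section gives two ways to recognize that a set is a union of few cliques. The first is Wagon's bound \cite{Wagon}, applied to the complement.

\begin{lemma}\label{lem:wagon}
If $G\in\C$ and $X\subseteq V(G)$, then $\kappa(X)\le\binom{\alpha(X)+1}{2}$.
\end{lemma}
\begin{proof}
Let $I$ be a maximum stable subset of $X$. Each $x\in I$ forms a clique with the vertices of $X$ whose only neighbor in $I$ is $x$. Every other vertex of $X$ is a common neighbor of two vertices of $I$, and (P1) applies.
\end{proof}

The second follows the method of Alon and Kleitman \cite{AK}. Its first step is a weak form of a theorem of Gy\'arf\'as, Hubenko and Solymosi \cite{GHS}.

\begin{lemma}\label{lem:pierce}
There is a constant $c_0$ with the following property. Let $G\in\C$, and let $\mathcal F$ be a family of vertex sets of size one or two, no three of which are pairwise anticomplete. Then some set $S$ with $\kappa(S)\le c_0$ meets every member of $\mathcal F$.
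\end{lemma}
\begin{proof}
We may assume $\mathcal F\neq\emptyset$. Let $\varepsilon=1/\bigl(24\binom{48}{2}\bigr)$.

\claim{1}{For every probability distribution on $\mathcal F$, some clique meets a random member with probability at least $\varepsilon$.}

Let $\nu$ be the distribution of a uniformly chosen vertex of a random member. We find a clique $K$ with $\nu(K)\ge\varepsilon$. Among three independent random members, some two are not anticomplete, so two independent members fail to be anticomplete with probability at least $\frac13$. Thus $\sum_x\nu(x)\nu(N[x])\ge\frac1{12}$, and the set $Y=\{x:\nu(N[x])\ge\frac1{24}\}$ has $\nu(Y)\ge\frac1{24}$. If $\alpha(Y)\le47$, then Lemma~\ref{lem:wagon} gives $K$. Otherwise take pairwise non-adjacent $x_1,\dots,x_{48}\in Y$. Since $\sum_i\nu(N[x_i])\ge2$, inclusion--exclusion gives $\sum_{i<j}\nu(N[x_i]\cap N[x_j])\ge1$, and (P1) gives $K$. So (1) holds.
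\medskip

By (1) and the minimax theorem, there is a random clique that meets each member of $\mathcal F$ with probability at least $\varepsilon$. Let $S$ be the set of vertices that lie in this clique with probability at least $\varepsilon/2$. Then $S$ meets every member of $\mathcal F$, and $\alpha(S)\le2/\varepsilon$. Now apply Lemma~\ref{lem:wagon}.
\end{proof}

\section{Cutsets from the three-in-a-tree theorem}\label{sec:tree}

The aim of this section is Lemma~\ref{lem:cut}, the only result from it that is used later. It gives a single cutset for a whole set of vertices that cannot be joined to two given vertices by an induced tree.

An \emph{extended strip decomposition} of a graph $J$ consists of a simple graph $H$, a partition of $V(J)$ into possibly empty sets $\eta(o)$ indexed by the vertices, edges and triangles $o$ of $H$, and a subset $\eta(e,x)\subseteq\eta(e)$ for each edge $e$ and each end $x$ of $e$. For distinct edges $e,f$ with a common end $x$, the set $\eta(e,x)$ must be complete to $\eta(f,x)$. Every other edge of $J$ must lie inside one set $\eta(o)$, or join $\eta(x)$ to some $\eta(e,x)$, or join $\eta(D)$ to $\eta(xy,x)\cap\eta(xy,y)$ for an edge $xy$ of a triangle $D$.

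Let $\Gamma(x)$ be the union of the sets $\eta(e,x)$ over the edges $e$ at $x$. We call these sets the \emph{parts} of $\Gamma(x)$. A vertex $p$ of $J$ is \emph{peripheral} if $\Gamma(x)=\{p\}$ for some vertex $x$ of degree one in $H$, which we fix and call the \emph{leaf of $p$}. We use the theorem of Chudnovsky and Seymour in the formulation of \cite{MMN}.

\begin{theorem}[{\cite[Section 6]{CS}}]\label{thm:tiat}
Let $Z$ be a set of three vertices in a connected graph. If no induced tree contains $Z$, then the graph has an extended strip decomposition in which all vertices of $Z$ are peripheral.
\end{theorem}

For an edge $e=xy$ of $H$, let $A_e$ be the union of $\eta(e)$, $\eta(x)$, $\eta(y)$ and the sets $\eta(D)$ for triangles $D$ containing $e$. For such $e$ and $D$, the definition gives
\[N(\eta(x))\subseteq\Gamma(x),\qquad N(\eta(D))\subseteq\Gamma(x)\cup\Gamma(y),\qquad N(A_e)\subseteq(\Gamma(x)\cup\Gamma(y))\sm\eta(e).\]
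The next fact is standard, and we include a proof.

\begin{lemma}\label{lem:trace}
Let $\Pi$ be an induced path between distinct peripheral vertices $p$ and $p'$. Then $H$ has a path $x_0x_1\cdots x_m$, not necessarily induced, from the leaf of $p$ to the leaf of $p'$, such that $\Pi\subseteq\bigcup_{j=1}^m\eta(x_{j-1}x_j)$ and, for $0<j<m$, the set $\Pi\cap\Gamma(x_j)$ consists of two vertices in different parts.
\end{lemma}
\begin{proof}
Order $\Pi$ from $p$ to $p'$, and let $x_0$ and $x'$ be the leaves of $p$ and $p'$. Say that $\Pi$ \emph{enters} $e=xy$ from $x$ at $u$ if $x\ne x'$, $u\in\Pi\cap\eta(e,x)$, and no later vertex of $\Pi$ is in $\Gamma(x)$. Thus $\Pi$ enters the edge at $x_0$ at $p$.

Suppose that $\Pi$ enters $e=xy$ from $x$ at $u$. Follow $\Pi$ from $u$ for as long as it stays in $\eta(e)$, up to a vertex $u'$. If $u'=p'$, then $y=x'$ and we stop. Otherwise, no vertex after $u$ is in $\Gamma(x)\cup\eta(x)$, because $p'\notin\eta(x)$. Hence $u'\in\eta(e,y)$. So $y\ne x'$, and $p'\notin A_e$. From $u'$ on, $\Pi$ can leave $A_e$ only through $\Gamma(y)\sm\eta(e)$, and this set is complete to $u'$. Since $\Pi$ is induced, the successor $u''$ of $u'$ lies in this set, and no vertex after $u''$ lies in $A_e\cup\Gamma(y)$. Thus $\Pi$ enters another edge from $y$ at $u''$.

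This produces a walk $x_0x_1\cdots x_m$ with $x_m=x'$, and by the definition of entering it repeats no vertex. It divides $\Pi$ into consecutive segments, one in each $\eta(x_{j-1}x_j)$. Consecutive segments are joined by just one edge, which gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $J\in\C$, let $\Pi$ be a path in $J$ with distinct ends $p,p'$, and let $c\in\Pi$. Let $L$ be a path with end $c$, possibly $L=\{c\}$, such that $L\sm c$ is anticomplete to $\Pi\sm c$. Let $U\subseteq V(J)\sm\Pi$, and suppose that no induced tree of $J$ contains $p$, $p'$ and exactly one vertex of $U$.

Then there is $X\subseteq V(J)\sm L$ with $\kappa(X)\le4$ and the following property. Every path in $J\sm X$ from $U$ to $c$ has a subpath $S$, from a vertex of $U$ to a vertex $f$, such that $S$ avoids $\Pi\cup L$, the set $S\sm f$ is anticomplete to $\Pi$, and $N(f)\cap\Pi$ consists of $c$ and one neighbor of $c$.
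\end{lemma}
\begin{proof}
Passing to the component containing $\Pi$, we may assume that $J$ is connected and $U\ne\emptyset$. Form $J^+$ by making $U$ a clique and adding a vertex $z$ with neighborhood $U$. An induced tree of $J^+$ containing $p,p',z$ would contain exactly one vertex of $U$, and deleting $z$ from it would contradict the hypothesis. So Theorem~\ref{thm:tiat} gives a decomposition $(H,\eta)$ of $J^+$ in which $p,p',z$ are peripheral. The path $\Pi$ is induced in $J^+$. Take $x_0,\dots,x_m$ as in Lemma~\ref{lem:trace}, and put $e_j=x_{j-1}x_j$.

Let $x_z$ be the leaf of $z$, and $y_z$ its neighbor in $H$. Call $x\in V(H)$ \emph{special} if $z\in\Gamma(x)$. Then $x_z$ is special, $y_z$ may be special, and no other vertex is. No $x_j$ is special, since $z$ is anticomplete to $\Pi$. Every vertex of $U$ lies in $\eta(x_zy_z)$, or in $\eta(x)\cup\Gamma(x)$ for a special $x$. So $\eta(o)$ meets $U$ only if $o$ is a special vertex or an edge with a special end.

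Let $x$ be non-special. At most one edge at $x$ has a special end, so at most one part of $\Gamma(x)$ meets $U$. Hence the parts of $\Gamma(x)$ are complete to each other already in $J$. In the rest of the proof, ``clique'' means a clique of $J$. As $J$ has no hole of length four, at most one part of $\Gamma(x)$ is not a clique. Let $K(x)$ be the union of those parts that are cliques. Then $K(x)$ is a clique.

\claim{1}{If $e=xy$ has no special end, then every connected subgraph of $J$ that meets both $U$ and $\eta(e)$ meets $K(x)\cup K(y)$.}

Let $B$ consist of $\eta(e)$, together with $\eta(x)$ if $\eta(e,x)$ is not a clique, with $\eta(y)$ if $\eta(e,y)$ is not a clique, and with the sets of the triangles containing $e$ if neither is a clique. Then $B$ avoids $U$. If $\eta(e,x)$ is a clique then it is contained in $K(x)$, and otherwise $\Gamma(x)\sm\eta(e)=K(x)$. The same holds at $y$. It follows that every edge with exactly one end in $B$ has an end in $K(x)\cup K(y)$. So (1) holds.

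\claim{2}{$L\subseteq A:=\bigcup_jA_{e_j}$, and $L\sm c$ avoids $K(x)$ for every non-special $x$.}

A vertex of $N(A)$ lies in some $\Gamma(x_j)$ with $0<j<m$, in a part that avoids $\Pi$. It therefore has two neighbors in $\Pi$. A vertex of $L\sm c$ has at most one, so $L\subseteq A$. Now let $u\in(L\sm c)\cap\Gamma(x)$. Since $u\in A\sm\Pi$, we have $x=x_j$ with $0<j<m$. Then $u$ is non-adjacent to one of the two vertices of $\Pi\cap\Gamma(x_j)$, so the part containing $u$ is not a clique. So (2) holds.
\medskip

Let $e$ be the edge among $e_1,\dots,e_m$ with $c\in\eta(e)$. For each end $x$ of $e$, take the clique $K(x)$; and if some part $\eta(xy,x)$ is not a clique and $y$ is not special, take $K(y)$ too. Let $X$ be the union of these at most four cliques, with $c$ removed. By (2), $X$ avoids $L$.

Let $Q$ be a path in $J\sm X$ from $U$ to $c$. We may assume that only its initial vertex is in $U$. By (1), $Q\sm c$ avoids $\eta(e)$. Let $I$ be the set of ends $x$ of $e$ with $c\in\Gamma(x)$. The neighbor of $c$ in $Q$ lies in $\Gamma(x)\cup\eta(x)$ for some $x\in I$, or else $|I|=2$ and it lies in $\eta(D)$ for a triangle $D$ containing $e$. These sets $\eta(x)$ and $\eta(D)$ avoid $U$. So in every case $Q\sm c$ meets $\Gamma(x)$ for some $x\in I$. Fix such an $x$, let $f$ be the first vertex of $Q$ in $\Gamma(x)$, and let $S$ be the initial segment of $Q$ ending at $f$.

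We have $f\in\eta(g,x)$ for an edge $g=xy\ne e$, and this part is not a clique because $f\notin K(x)$. The vertex $y$ is special, since otherwise $Q\sm c$ contradicts (1) for $g$.

\claim{3}{$S\subseteq\eta(g)\cup\eta(y)$.}

Suppose not, and let $r$ be the last vertex of $S$ outside this set. As $S\sm f$ avoids $\Gamma(x)$ and starts outside $\eta(x)$, we have $r\notin\Gamma(x)\cup\eta(x)$. So $r$ lies in $\Gamma(y)\sm\eta(g)$ or in the set of a triangle containing $g$. In both cases $y$ has degree at least two in $H$, and the successor of $r$ is in $\eta(g,y)\cup\eta(y)$. Hence $y=y_z$, and some vertex of $S$ after $r$ is in $\eta(g,y)$. But $y$ is special and $g\neq x_zy_z$, so $z$ is complete to $\eta(g,y)$. That vertex therefore belongs to $U$, a contradiction. So (3) holds.
\medskip

Since $y$ is not one of $x_0,\dots,x_m$, it follows from (3) that $S$ avoids $A\supseteq\Pi\cup L$, and that every edge between $S$ and $\Pi$ has both ends in $\Gamma(x)$. Thus $S\sm f$ is anticomplete to $\Pi$, and $N(f)\cap\Pi=\Pi\cap\Gamma(x)$. As $x$ has degree at least two, this last set consists of two adjacent vertices, one of which is $c$.
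\end{proof}

\section{Vertices that see every route}\label{sec:routes}

In this section we find a neighbor of $a$ that has a neighbor on all paths from $a$ to $b$, apart from those meeting $O(1)$ cliques. This is Lemma~\ref{lem:advance}. Its closest predecessor is a Ramsey-type theorem in \cite{VIII}, also proved with strip structures: when the clique number is bounded, among very many disjoint paths from $a$ to $b$ the first vertex of one has neighbors on many others.

Fix $G\in\C$. A \emph{channel} is a triple $(a,b,W)$, where $a,b$ are distinct non-adjacent vertices and $W\subseteq V(G)\sm\{a,b\}$. Its \emph{routes} are the paths from $a$ to $b$ with interior in $W$. The \emph{first} and \emph{last} vertices of a route are the neighbors of $a$ and of $b$ in it. A set $X\subseteq W$ \emph{blocks} the channel if it meets every route. For a route $Q$, let $Q^-$ be $Q^*$ without the first vertex. A vertex \emph{sees} $Q$ if it has a neighbor in $Q^-$. A \emph{fork} is an induced tree in $W\cup\{b\}$ that contains $b$ and exactly two neighbors of $a$, both of them leaves.

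\begin{lemma}\label{lem:two}
Let $(a,b,W)$ be a channel with no fork. Let $P_1,P_2$ be routes with first vertices $p_1,p_2$, possibly equal, and with distinct non-adjacent last vertices $u_1,u_2$. Then there is $X\subseteq W\sm N(a)$ with $\kappa(X)\le9$ meeting every route $Q$ that is seen by neither $p_1$ nor $p_2$ and whose first vertex is anticomplete to $(P_1\cup P_2)\sm a$.
\end{lemma}
\begin{proof}
Let $M$ be the set of vertices in $W\cap N(a)$ that are anticomplete to $(P_1\cup P_2)\sm a$. Fix $i$, let $J=(W\sm N[\{a,p_i\}])\cup(P_i\sm a)$, and let $U$ be the set of vertices of $J$ with a neighbor in $M$. Then $U$ avoids $P_i$, and $p_i$ has degree one in $J$. If an induced tree of $J$ contained $p_i$, $b$ and exactly one vertex of $U$, then adding a neighbor in $M$ of that vertex would give a fork. So Lemma~\ref{lem:cut} applies with $\Pi=P_i\sm a$, $c=b$ and $L=\{b\}$. Let $X_i$ be the set it gives.

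For $Q$ as in the statement, $Q^-\cup\{b\}$ is a path in $J$ from $U$ to $b$. If it avoids $X_i$, then it contains a common neighbor of $b$ and $u_i$, which must be the last vertex of $Q$. So we may take $X$ to be the intersection of $W\sm N(a)$ with $X_1\cup X_2\cup(N(u_1)\cap N(u_2))$.
\end{proof}

A \emph{guard} of $(a,b,W)$ is a pair $(F,X)$, with $F\subseteq W\cap N(a)$, $|F|\le2$ and $X\subseteq W$, such that the interior of every route meets $X\cup N[F]$. The next lemma will be used again in Section~\ref{sec:pairs}.

\begin{lemma}\label{lem:guards}
Let $(a,b,W)$ be a channel and $\mathcal X$ a family of subsets of $W$. Suppose that for every $W'\subseteq W$, the channel $(a,b,W')$ has a guard $(F,X)$ with $X\in\mathcal X$. Then there are pairwise anticomplete sets $F_1,F_2,F_3\subseteq W\cap N(a)$ of size at most two, and a set $X_0\subseteq W$ that is a union of at most three members of $\mathcal X$ and $O(1)$ cliques, such that every route avoiding $X_0$ is seen by vertices from at least two of $F_1,F_2,F_3$.
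\end{lemma}
\begin{proof}
Let $\mathcal F$ be the family of all $F$ such that $(a,b,W)$ has a guard $(F,X\cup S)$ with $X\in\mathcal X$ and $\kappa(S)\le c_0$. If $\emptyset\in\mathcal F$, then the corresponding set $X\cup S$ blocks the channel, and we take all $F_i$ empty. So assume $\emptyset\notin\mathcal F$. For every $S\subseteq W$ with $\kappa(S)\le c_0$, the hypothesis for $W\sm S$ gives a member of $\mathcal F$ that avoids $S$. By Lemma~\ref{lem:pierce}, $\mathcal F$ has pairwise anticomplete members $F_1,F_2,F_3$.

Let $X_0$ be the union of the three corresponding sets $X\cup S$ and the cliques $W\cap N(p)\cap N(p')$, for $p$ and $p'$ in different sets $F_i$. If a route $Q$ avoids $X_0$, then its first vertex lies in $N[F_i]$ for at most one $i$. For the other values of $i$, the set $Q^-$ meets $N[F_i]$. It avoids $F_i\subseteq N(a)$, so some vertex of $F_i$ sees $Q$.
\end{proof}

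\begin{lemma}\label{lem:advance}
Let $(a,b,W)$ be a channel with no fork. There is $X\subseteq W$ with $\kappa(X)=O(1)$ such that either $X$ blocks the channel, or some $p\in W\cap N(a)$, non-adjacent to $b$, sees every route that avoids $X$.
\end{lemma}
\begin{proof}
At the cost of one clique, we may assume that $W$ avoids $N(a)\cap N(b)$.

\claim{1}{For every $W'\subseteq W$, the channel $(a,b,W')$ has a guard $(F,X)$ with $\kappa(X)\le9$.}

If the last vertices of its routes form a clique $X$, take $(\emptyset,X)$. Otherwise choose two non-adjacent last vertices $u_1,u_2$. Let $P_i$ be a shortest route of $(a,b,W')$ with last vertex $u_i$, and let $p_i$ be its first vertex. Let $q\in(W'\cap N(a))\sm N[p_i]$. Then $q$ is not adjacent to $b$. By (P1) it is not adjacent to the successor of $p_i$ in $P_i$, and by the choice of $P_i$ it has no later neighbor in $P_i$. So $q$ is anticomplete to $P_i\sm a$. Now Lemma~\ref{lem:two} gives a guard with $F=\{p_1,p_2\}$. So (1) holds.
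\medskip

Take $F_1,F_2,F_3,X_0$ from Lemma~\ref{lem:guards}, with $\kappa(X_0)=O(1)$, and let $F=F_1\cup F_2\cup F_3$. We may assume that $F\ne\emptyset$, since otherwise $X_0$ blocks the channel.

\claim{2}{For distinct non-adjacent $p,p'\in F$, there is $X_{pp'}\subseteq W\sm N(a)$ with $\kappa(X_{pp'})\le9$ such that one of $p,p'$ sees every route that avoids $X_{pp'}$ and has the other as its first vertex.}

Consider the routes with first vertex $p$ that $p'$ does not see. If their last vertices form a clique, possibly empty, take that clique. Otherwise apply Lemma~\ref{lem:two} to two of them, $P_1$ and $P_2$, with non-adjacent last vertices. Since $p'$ is anticomplete to $(P_1\cup P_2)\sm a$, the resulting set meets every route with first vertex $p'$ that $p$ does not see. So (2) holds.
\medskip

Let $X$ be the union of $X_0$ and all the sets $X_{pp'}$. For $p\in F$, let $D_p$ be the component containing $b$ of $(W\cup\{b\})\sm(X\cup N(a)\cup N(p))$. If $p$ sees every route that avoids $X_{pp'}$ and has first vertex $p'$, then $p'$ has no neighbor in $D_p$, and so $D_p\subseteq D_{p'}$. By (2), $D_p$ and $D_{p'}$ are therefore comparable under inclusion whenever $p,p'$ are non-adjacent.

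Choose $p\in F$ with $|D_p|$ minimum, say $p\in F_1$. Then $D_p\subseteq D_{p'}$ for all $p'\in F_2\cup F_3$. If a route $Q$ avoids $X$ and is not seen by $p$, then $Q^-\subseteq D_p$, so no vertex of $F_2\cup F_3$ sees $Q$. This contradicts the choice of $X_0$.
\end{proof}

\section{Halving a link}\label{sec:links}

This section proves Theorem~\ref{thm:link}, which is where the logarithm arises.

A \emph{link} $\Lambda=(a,b,W,R)$ is a channel $(a,b,W)$ together with a path $R$ from $a$ to $b$ such that $R^*$ is anticomplete to $W$. We call $W$ its \emph{region}, and write $\Lambda-X$ for $(a,b,W\sm X,R)$. Every route forms a hole with $R$. A link has no fork. Indeed, a minimal fork together with $R^*$ would be an induced tree with exactly three leaves, these being its only neighbors of $a$, and adding $a$ would give a theta.

So Lemma~\ref{lem:advance} applies to links. Given $X$ and $p$ from that lemma, we may \emph{advance} from $\Lambda$ to the link
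\[\Lambda'=(p,\ b,\ W\sm(X\cup N(a)),\ R\cup\{p\}).\]
Every route of $\Lambda$ that avoids $X$ contains the interior of a route of $\Lambda'$. Conversely, adding $a$ to a route of $\Lambda'$ gives a route of $\Lambda$.

Let $z\notin W$ be anticomplete to $R$. Let $D_a$ and $D_b$ be the components of $(W\cup\{a,b\})\sm N(z)$ containing $a$ and $b$, and put $W_a=W\cap N[D_a]$ and $W_b=W\cap N[D_b]$. We say that $z$ \emph{splits} $\Lambda$ if $\Lambda$ has a route and $W_a$ is anticomplete to $W_b$. In that case $z$ also splits $\Lambda-X$, for every $X$ that does not block $\Lambda$.

Part (iii) of the next lemma is a known parity argument for adjacent wheel centers; compare \cite{XI}.

\begin{lemma}\label{lem:halves}
Suppose that $z$ splits the link $(a,b,W,R)$, and let $Q$ be a route.
\begin{enumerate}[(i)]
\item The vertex $z$ has at least three neighbors in $Q^*$.
\item There are links $(a,z,W_a,R_a)$ and $(z,b,W_b,R_b)$, called the \emph{$a$-half} and the \emph{$b$-half}, and $Q$ contains the interior of a route of each.
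\item If $v\notin W$ is adjacent to $z$ and has at least three neighbors in $Q^*$, then $v$ and $z$ have a common neighbor in $Q^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $W\cap N(a)\subseteq W_a$ and $W\cap N(b)\subseteq W_b$, so $D_a\ne D_b$ and $z$ has a neighbor in $Q^*$. The segment $Q_a$ of $Q^*$ up to the first neighbor of $z$ lies in $W_a$, and the segment $Q_b$ from the last neighbor of $z$ onwards lies in $W_b$. So these two neighbors are distinct and non-adjacent, and (P3) for the hole $H=Q\cup R$ gives (i). For (ii), take $R_a=R\cup Q_b\cup\{z\}$ and $R_b=R\cup Q_a\cup\{z\}$.

In (iii), $v\notin R$ because $v$ has three neighbors in $Q^*$. By (P3), $v$ has an odd number of neighbors in $H$. Suppose that none of them is adjacent to $z$. The neighbors of $z$ divide $H$ into at least three paths, and one of these paths, $P$, has an odd number of neighbors of $v$ in its interior. Then $P\cup\{z\}$ is a hole in which $v$ has an even number of neighbors, two of them non-adjacent. This contradicts (P3). So $v$ and $z$ have a common neighbor in $H$, and it lies in $Q^*$ because $z$ is anticomplete to $R$.
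\end{proof}

\begin{lemma}\label{lem:split}
Let $\Lambda=(a,b,W,R)$ be a link. Suppose that $z\notin W$ is anticomplete to $R$ and has a neighbor in every route. There is $X\subseteq W$ with $\kappa(X)=O(1)$ such that $X$ blocks $\Lambda$ or $z$ splits $\Lambda-X$.
\end{lemma}
\begin{proof}
The components $D_a$ and $D_b$ are distinct. Let $S_a=W\cap N(D_a)$ and $S_b=W\cap N(D_b)$. Both are subsets of $N(z)$, and by (P2), $S_a\cap S_b$ is a clique. Consider the edges between $S_a\sm S_b$ and $S_b\sm S_a$. Two anticomplete such edges, joined through $D_a$ and through $D_b$, would form a hole with exactly four neighbors of $z$. So by Lemma~\ref{lem:pierce}, some $S\subseteq W$ with $\kappa(S)\le c_0$ meets all these edges. Let $X=S\cup(S_a\cap S_b)$. Then $W_a\sm X$ and $W_b\sm X$ are anticomplete, and they contain the corresponding sets for $\Lambda-X$.
\end{proof}

Each of the remaining proofs in this section passes through a sequence of links, deleting $O(1)$ cliques at each step. Every route that avoids the deleted set contains the interior of a route of the next link. So if a deleted set ever blocks the link at hand, then the union of the sets deleted so far blocks the original link, and this is always a permitted outcome. \emph{We therefore assume in the proofs that it does not happen.}

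For $v\notin W$, the \emph{$v$-depth} of a link is the minimum of $|Q^*\cap N(v)|$ over its routes $Q$. It is infinite if there is no route. We first find a splitting vertex that is adjacent to $v$ and close to $a$.

\begin{lemma}\label{lem:near}
Let $\Lambda=(a,b,W,R)$ be a link of $v$-depth at least $3$. There is $X\subseteq W$ with $\kappa(X)=O(1)$ such that either $X$ blocks $\Lambda$, or there is $z\in X\cap N(v)$ that splits $\Lambda-X$, together with a path $P$ from $a$ to $z$ with $P^*\subseteq W$ and $|P^*\cap N(v)|\le1$.
\end{lemma}
\begin{proof}
It is enough to find $z\in W\cap N(v)$, non-adjacent to $a$ and $b$, and a path $P$ as in the statement, such that $z$ has a neighbor in every route avoiding some $O(1)$ cliques. We can then delete these cliques and $z$, and apply Lemma~\ref{lem:split}.

We may assume that $\Lambda$ has a route, and so $v\notin R$. Advance twice, with new ends $a_1$ and then $a_2$, to a link $\Lambda_2=(a_2,b,W_2,R_2)$. If $a_2\in N(v)$, take $z=a_2$ and $P=a\dd a_1\dd a_2$. So assume $a_2\notin N(v)$. Adding $a$ and $a_1$ to a route of $\Lambda_2$ gives a route of $\Lambda$, so $\Lambda_2$ has $v$-depth at least $2$.

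We pass to a link $\Lambda_3=(v,a_2,W_3,R_3)$ with $W_3\subseteq W_2\sm N(b)$. If $v$ has a neighbor in $R_2$, let $R_3$ be a path from $v$ to $a_2$ in $R_2\cup\{v\}$, and let $W_3=W_2\sm N(b)$. On a route of $\Lambda_2$, the first neighbor of $v$ comes before the last vertex, so the route contains the interior of a route of $\Lambda_3$. If $v$ has no neighbor in $R_2$, apply Lemma~\ref{lem:split} to $\Lambda_2$ and $v$, and let $\Lambda_3$ be the resulting $a_2$-half with its ends exchanged.

Lemma~\ref{lem:advance} gives $z\in W_3\cap N(v)$ that sees every route of $\Lambda_3$ avoiding some $O(1)$ cliques. As $z\in W_3$, it is non-adjacent to $a$ and $b$. Let $Q$ be a route of $\Lambda_3$ seen by $z$. Then $Q^-$ avoids $N(v)$, and the connected set $\{a,a_1,a_2,z\}\cup Q^-$ contains the required path $P$.
\end{proof}

Several such vertices together increase the depth.

\begin{lemma}\label{lem:deep}
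Let $\Lambda=(a,b,W,R)$ be a link of $v$-depth at least $3$. There is $X\subseteq W$ with $\kappa(X)=O(1)$ such that $\Lambda-X$ has $v$-depth at least $11$.
\end{lemma}
\begin{proof}
Let $c_1$ be the bound on $\kappa(X)$ in Lemma~\ref{lem:near}. Let $M$ be the set of all $z\in W$ for which there is $X_z\subseteq W$ with $\kappa(X_z)\le c_1+55$ such that every route avoiding $X_z$ has a common neighbor of $v$ and $z$ in its interior.

Suppose that $\alpha(M)\le10$. Then $\kappa(M)\le55$ by Lemma~\ref{lem:wagon}. Lemma~\ref{lem:near}, applied to $\Lambda-M$, gives a vertex $z\in W\sm M$. But Lemma~\ref{lem:halves}(iii) shows that $z\in M$, a contradiction.

So $M$ contains a stable set $I$ of size $11$. Let $X$ be the union of the sets $X_z$ and $W\cap N(z)\cap N(z')$ over all distinct $z,z'\in I$. A route avoiding $X$ has an interior vertex in $N(v)\cap N(z)$ for each $z\in I$, and these eleven vertices are distinct.
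\end{proof}

Next we move the splitting vertex past a prescribed number of neighbors of $v$.

\begin{lemma}\label{lem:middle}
Let $j\in\{0,1,2,3\}$, and let $\Lambda=(a,b,W,R)$ be a link of $v$-depth $\ell\ge2j+3$. There is $X\subseteq W$ with $\kappa(X)=O(1)$ such that either $X$ blocks $\Lambda$, or some $z\in X$ splits $\Lambda-X$ and
\begin{enumerate}[(i)]
\item every path from $a$ to $z$ with interior in $W\sm X$ has at least $j$ interior vertices in $N(v)\sm N(a)$;
\item some path from $a$ to $z$ with interior in $W$ has at most $2j+1$ interior vertices in $N(v)$;
\item the $b$-half of $\Lambda-X$ has $v$-depth at least $\ell-2j-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (iii) follows from (ii), since the union of the path in (ii) and a route of the $b$-half contains a route of $\Lambda$. We use induction on $j$. The case $j=0$ is Lemma~\ref{lem:near}.

Let $j\ge1$, and take $z_1\in N(v)$ and $X_1$ from Lemma~\ref{lem:near}. Add the clique $W\cap N(a)\cap N(z_1)$ to $X_1$. Let $D_b$ and $W_b$ refer to the splitting of $\Lambda-X_1$ by $z_1$. By the case $j=0$, its $b$-half has $v$-depth at least $\ell-2$. Apply the induction hypothesis to this half, obtaining $z\in X_2\subseteq W_b$. Then $z$ is non-adjacent to $a$, $b$ and $z_1$, so $z\in D_b$. Also $z$ has a neighbor in every route of $\Lambda-(X_1\cup X_2)$. By Lemma~\ref{lem:split} we can enlarge $X_1\cup X_2$ to a set $X$ with $\kappa(X)=O(1)$ such that $z$ splits $\Lambda-X$.

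Combining the path from $a$ to $z_1$ with the path from $z_1$ to $z$ gives (ii), as $1+1+(2j-1)=2j+1$.

For (i), let $P$ be a path from $a$ to $z$ with $P^*\subseteq W\sm X$. The connected set $P\cup D_b$ contains a route of $\Lambda-X_1$. By Lemma~\ref{lem:halves}(iii), the interior of this route contains a common neighbor $u$ of $v$ and $z_1$. Then $u\notin D_b$, so $u\in P^*$; and $u\notin N(a)$ by the choice of $X_1$. The vertices of $P$ after the last neighbor of $z_1$ lie in $D_b$. Together with that neighbor and $z_1$, they form a path from $z_1$ to $z$ with interior in $W_b\sm X_2$. By induction, this interior has $j-1$ vertices in $N(v)\sm N(z_1)$. They differ from $u$, and they are non-adjacent to $a$ because they lie in $W_b$. This gives (i).
\end{proof}

\begin{theorem}\label{thm:link}
Under the hypotheses of Theorem~\ref{thm:main}, every link in $G$ is blocked by a set $X$ with $\mu(X)=O((h+1)s)$.
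\end{theorem}
\begin{proof}
Let $\Lambda=(a,b,W,R)$ be a link. Advance twice, and let $v$ be the second new end. Then $v$ is anticomplete to $R$ and has a neighbor in every route of $\Lambda$ that avoids the deleted cliques. Delete these cliques and $v$ from $W$, and apply Lemma~\ref{lem:split}. We obtain a link $\Lambda_0$ that is split by $v$. By Lemma~\ref{lem:halves}(i), its $v$-depth is at least $3$.

Under hypothesis (b), apply Lemma~\ref{lem:near} to $\Lambda_0$. By Lemma~\ref{lem:halves}(iii), the interior of every remaining route meets $N(v)\cap N(z)$, and this set has $\mu$-value at most $s$.

Under hypothesis (a), we construct links $\Lambda_0,\dots,\Lambda_h$ of $v$-depth at least $3$ whose regions $W_i$ satisfy $\mu(W_i\cap N(v))\le2^{h-i}s$. This holds for $i=0$. Given $\Lambda_i$, apply Lemma~\ref{lem:deep}, and then Lemma~\ref{lem:middle} with $j=3$. Both of the resulting halves have $v$-depth at least $3$: the first by (i), and the second by (iii), since $11-8=3$. Their regions are anticomplete subsets of $W_i$. So one of these regions, $W_{i+1}$, satisfies $\mu(W_{i+1}\cap N(v))\le\frac12\mu(W_i\cap N(v))$. Let $\Lambda_{i+1}$ be the corresponding half.

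The set $W_h\cap N(v)$ blocks $\Lambda_h$ and has $\mu$-value at most $s$. Together with the $O(h+1)$ cliques deleted along the way, it blocks $\Lambda$.
\end{proof}

\section{Separating two non-adjacent vertices}\label{sec:pairs}

We now show that any channel can be blocked by blocking a bounded number of links. In this section $G\in\C$, and $k$ is a positive integer such that $\mu(K)\le k$ for every clique $K$ and every link is blocked by a set $X$ with $\mu(X)\le k$.

\begin{lemma}\label{lem:fork}
Every channel $(a,b,W)$ has a guard $(F,X)$ with $\mu(X)=O(k)$.
\end{lemma}
\begin{proof}
If there is no fork, Lemma~\ref{lem:advance} gives a guard with $|F|\le1$. Otherwise let $T$ be a fork with as few vertices as possible, and let $p,p'$ be the neighbors of $a$ in $T$. Then $T$ is the union of a path $\Pi$ from $p$ to $p'$ and a path $L$ from a vertex $c\in\Pi^*$ to $b$, with $L\cap\Pi=\{c\}$. Possibly $c=b$. Let $T_1\ni p$ and $T_2\ni p'$ be the components of $\Pi\sm c$. Let $M=(W\cap N(a))\sm N[\{p,p'\}]$, and let $M_0$ be the set of vertices of $M$ with a neighbor in $\Pi$.

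\claim{1}{$\kappa(M_0)\le4$.}

Let $q\in M_0$, and suppose that all its neighbors in $T$ lie in $T_1$. Let $r$ be the one closest to $c$. Then $r\neq p$, and by (P1), $r$ is not adjacent to $p$. Replacing the vertices of $\Pi$ before $r$ by $q$ gives a smaller fork, a contradiction. The same applies to $T_2$. So $q$ is adjacent to $c$, or has neighbors in two of the sets $T_1\sm p$, $T_2\sm p'$ and $L\sm c$. These sets are anticomplete to each other and to $a$. By (P1) and (P2), each of the four possibilities defines a clique in $N(a)$. So (1) holds.
\medskip

For $i=1,2$, let $W_i$ be the set of vertices of $W$ that are anticomplete to $T_i$. Then $(a,c,W_i,T_i\cup\{a,c\})$ is a link. Let $X_i$ block it, with $\mu(X_i)\le k$. Put
\[W'=W\sm(M_0\cup X_1\cup X_2),\qquad J=(W'\sm N[\{a,p,p'\}])\cup T,\]
and let $U$ be the set of vertices of $J$ with a neighbor in $M\cap W'$. Then $U$ avoids $\Pi$, and $p,p'$ have degree one in $J$.

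Suppose that an induced tree of $J$ contains $p$, $p'$ and exactly one vertex of $U$. Take a minimal one, and add a neighbor $q\in M\cap W'$ of that vertex. The result is an induced tree whose leaves are $p,p',q$, and these are its only neighbors of $a$. This gives a theta, which is impossible. So Lemma~\ref{lem:cut} applies. Let $X_0$ be the set it gives; since $b\in L$, we have $X_0\subseteq W$.

Let $X=M_0\cup X_0\cup X_1\cup X_2$. Suppose that the interior of a route $Q$ avoids $X\cup N[\{p,p'\}]$. Its first vertex is in $M\cap W'$, so $Q^-\cup L$ is a connected subset of $J\sm X_0$ that meets $U$ and contains $c$. By Lemma~\ref{lem:cut}, there is a path $S\subseteq J\sm T$ from $U$ to a neighbor of $c$ that is anticomplete to $T_i$ for some $i$. Let $q\in M\cap W'$ have a neighbor in $S$. Then $S\cup\{q\}$ is a connected subset of $W_i\sm X_i$ containing neighbors of both $a$ and $c$, contrary to the choice of $X_i$. Hence $(\{p,p'\},X)$ is a guard.
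\end{proof}

\begin{theorem}\label{thm:pair}
For all distinct non-adjacent $a,b\in V(G)$, there is $X\subseteq V(G)\sm\{a,b\}$ with $\mu(X)=O(k)$ such that $a$ and $b$ lie in different components of $G\sm X$.
\end{theorem}
\begin{proof}
Let $W=V(G)\sm\{a,b\}$. By Lemma~\ref{lem:fork} we may apply Lemma~\ref{lem:guards} to $(a,b,W)$, obtaining $F_1,F_2,F_3$ and $X_0$ with $\mu(X_0)=O(k)$. For each of the at most twelve pairs $p,p'$ taken from different sets $F_i$, block the link $(p,p',W\sm N(a),p\dd a\dd p')$ by a set of $\mu$-value at most $k$. Let $X$ be the union of these sets and $X_0$. If a route $Q$ of $(a,b,W)$ avoids $X_0$, then $Q^-$ contains neighbors of both vertices of such a pair. So it contains the interior of a route of the corresponding link, and meets $X$.
\end{proof}

\section{Balanced separators and tree decompositions}\label{sec:final}

Two known arguments complete the proof of Theorem~\ref{thm:main}. We give them in a form that covers both choices of $\mu$. The first adapts the reduction in \cite{XV}, where a clique of highly connected vertices is set aside.

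\begin{lemma}\label{lem:balanced}
Let $G\in\C$. Suppose that $\mu(K)\le k$ for every clique $K$, and that every two non-adjacent vertices lie in different components of $G\sm X$ for some $X$ with $\mu(X)\le k$. Then for all nonnegative vertex weights $w$ with total $1$, there is a $w$-balanced separator $X$ with $\mu(X)\le(d+1)k$, where $d$ is as in Theorem~\ref{thm:dom}.
\end{lemma}
\begin{proof}
Suppose not. Then whenever $\mu(X)\le(d+1)k$, the graph $G\sm X$ has a unique component $B(X)$ of weight more than $\frac12$. Call a vertex $y$ \emph{good} if $N[y]$ avoids $B(X_y)$ for some $X_y$ with $\mu(X_y)\le k$. Of any two non-adjacent vertices at least one is good, so the vertices that are not good form a clique $K$.

Apply Theorem~\ref{thm:dom} to $G\sm K$, with the weights scaled up to total $1$. This gives a set $Y$ of at most $d$ good vertices such that every component of $G\sm(K\cup N[Y])$ has $w$-weight at most $\frac12$. Let $X=K\cup\bigcup_{y\in Y}X_y$. Then $B(X)\subseteq B(X_y)$ for each $y\in Y$, so $B(X)$ avoids $K\cup N[Y]$, a contradiction.
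\end{proof}

The second is standard for treewidth, and for $\mu=\alpha$ it is \cite[Lemma 7.1]{TI2}.

\begin{lemma}\label{lem:td}
Let $k\ge1$ be an integer. Suppose that every induced subgraph of $G$ has, for all nonnegative vertex weights $w$ with total $1$, a $w$-balanced separator $X$ with $\mu(X)\le k$. Then $G$ has a tree decomposition in which every bag $B$ satisfies $\mu(B)\le5k$.
\end{lemma}
\begin{proof}
We show by induction on $|V(G)|$ that any $S$ with $\mu(S)\le4k$ lies in a bag of such a decomposition. We may assume that $\mu(V(G))>5k$ and, after enlarging $S$, that $\mu(S)=4k$. Let $I=S$ if $\mu$ is cardinality, and let $I$ be a maximum stable subset of $S$ if $\mu=\alpha$. Then $|I|=4k$, and $\mu(I')=|I'|$ for all $I'\subseteq I$.

Take a balanced separator $X$ with $\mu(X)\le k$ for the uniform weights on $I$. For each component $D$ of $G\sm X$, the set $I\sm(D\cup X)$ has at least $k$ vertices and is anticomplete to $D$. So $\mu(S\cap D)\le3k$ and $D\cup X\ne V(G)$. By induction, $D\cup X$ has a suitable decomposition with a bag containing $(S\cap D)\cup X$. Join all these bags to a new bag $S\cup X$.
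\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypotheses pass to induced subgraphs of $G$. By Theorems~\ref{thm:link} and~\ref{thm:pair}, each induced subgraph satisfies the hypotheses of Lemma~\ref{lem:balanced} with $k=O((h+1)s)$. Now apply Lemma~\ref{lem:td}.
\end{proof}

It remains to check that the bounds are tight. We use the layered wheels of \cite{ST}, with all subpaths as short as the construction allows. They give a constant $C>1$ and, for each integer $\ell\ge0$, an even-hole-free graph $G_\ell$ with no $K_4$ and at most $C^\ell$ vertices, whose $\ell+1$ layers are the branch sets of a $K_{\ell+1}$ minor. Here $G_0$ is a single vertex.

\begin{theorem}\label{thm:lower}
There is $\varepsilon>0$ such that the following hold.
\begin{enumerate}[(i)]
\item For all integers $3\le\omega\le\Delta+1$, some even-hole-free graph $G$ with maximum degree at most $\Delta$ and clique number at most $\omega$ has $\tw(G)+1\ge\varepsilon\omega\log(4\Delta/\omega)$.
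\item For every $t\ge2$, some even-hole-free graph $G$ with no induced $K_{1,t}$ has $\ta(G)\ge\varepsilon\log t$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i), let $r=\lfloor\omega/3\rfloor$ and $\ell=\lfloor\log_C((\Delta+1)/r)\rfloor$. Obtain $G$ by substituting a clique of size $r$ for each vertex of $G_\ell$. A hole uses at most one vertex of each such clique, so $G$ is even-hole-free. It has at most $\Delta+1$ vertices, clique number at most $3r\le\omega$, and a $K_{r(\ell+1)}$ minor. Thus $\tw(G)+1\ge r(\ell+1)\ge\frac{\omega}{5}\log_C(3\Delta/\omega)$. Since $3\Delta/\omega\ge2$, this gives (i).

For (ii), take $G=G_\ell$ with $\ell=\lfloor\log_Ct\rfloor$. It has at most $t$ vertices. Even-hole-free graphs with clique number $\omega$ are $(2\omega-1)$-colorable \cite{bisimp}, so $G$ is $5$-colorable. Every tree decomposition of $G$ has a bag with at least $\ell+1$ vertices, and this bag contains a stable set of size at least $(\ell+1)/5$.
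\end{proof}

\begin{thebibliography}{99}

\bibitem{AAKST} {\sc Aboulker, P., Adler, I., Kim, E.~J., Sintiari, N.~L.~D., and Trotignon, N.} On the tree-width of even-hole-free graphs. {\em European J. Combin. 98} (2021), 103394.

\bibitem{VIII} {\sc Abrishami, T., Alecu, B., Chudnovsky, M., Hajebi, S., and Spirkl, S.} Induced subgraphs and tree decompositions VIII. Excluding a forest in (theta, prism)-free graphs. arXiv:2301.02138.

\bibitem{TI1} {\sc Abrishami, T., Alecu, B., Chudnovsky, M., Hajebi, S., Spirkl, S., and Vu\v{s}kovi\'c, K.} Tree independence number I. (Even hole, diamond, pyramid)-free graphs. arXiv:2305.16258.

\bibitem{ACV} {\sc Abrishami, T., Chudnovsky, M., and Vu\v{s}kovi\'c, K.} Induced subgraphs and tree decompositions I. Even-hole-free graphs of bounded degree. {\em J. Combin. Theory Ser. B 157} (2022), 144--175.

\bibitem{XI} {\sc Alecu, B., Chudnovsky, M., Hajebi, S., and Spirkl, S.} Induced subgraphs and tree decompositions XI. Local structure in even-hole-free graphs of large treewidth. arXiv:2309.04390.

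\bibitem{AK} {\sc Alon, N., and Kleitman, D.~J.} Piercing convex sets and the Hadwiger--Debrunner $(p,q)$-problem. {\em Adv. Math. 96} (1992), 103--112.

\bibitem{BHKM} {\sc Bonnet, \'E., Hodor, J., Korhonen, T., and Masa\v{r}\'ik, T.} Treewidth is polynomial in maximum degree on weakly sparse graphs excluding a planar induced minor. arXiv:2312.07962.

\bibitem{CSHV} {\sc Cameron, K., da Silva, M.~V.~G., Huang, S., and Vu\v{s}kovi\'c, K.} Structure and algorithms for (cap, even hole)-free graphs. {\em Discrete Math. 341} (2018), 463--473.

\bibitem{TI8} {\sc Chudnovsky, M., Codsi, J., E~S, A., Lokshtanov, D., and Maier, I.} Tree-independence number VIII. 3PC-free graphs have logarithmic tree-independence number. arXiv:2610.28865.

\bibitem{XV} {\sc Chudnovsky, M., Gartland, P., Hajebi, S., Lokshtanov, D., and Spirkl, S.} Induced subgraphs and tree decompositions XV. Even-hole-free graphs with bounded clique number have logarithmic treewidth. arXiv:2402.14211.

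\bibitem{TI4} {\sc Chudnovsky, M., Gartland, P., Hajebi, S., Lokshtanov, D., and Spirkl, S.} Tree independence number IV. Even-hole-free graphs. In {\em Proceedings of SODA 2025}, 4444--4461.

\bibitem{TI2} {\sc Chudnovsky, M., Hajebi, S., Lokshtanov, D., and Spirkl, S.} Tree independence number II. Three-path-configurations. arXiv:2405.00265.

\bibitem{TI3} {\sc Chudnovsky, M., Hajebi, S., and Trotignon, N.} Tree independence number III. Thetas, prisms and stars. arXiv:2406.13053.

\bibitem{CS} {\sc Chudnovsky, M., and Seymour, P.} The three-in-a-tree problem. {\em Combinatorica 30} (2010), 387--417.

\bibitem{bisimp} {\sc Chudnovsky, M., and Seymour, P.} Even-hole-free graphs still have bisimplicial vertices. {\em J. Combin. Theory Ser. B 161} (2023), 331--381.

\bibitem{CCKV} {\sc Conforti, M., Cornu\'ejols, G., Kapoor, A., and Vu\v{s}kovi\'c, K.} Even and odd holes in cap-free graphs. {\em J. Graph Theory 30} (1999), 289--308.

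\bibitem{DFGKM} {\sc Dallard, C., Fomin, F.~V., Golovach, P.~A., Korhonen, T., and Milani\v{c}, M.} Computing tree decompositions with small independence number. arXiv:2207.09993.

\bibitem{DMS} {\sc Dallard, C., Milani\v{c}, M., and \v{S}torgel, K.} Treewidth versus clique number. II. Tree-independence number. {\em J. Combin. Theory Ser. B 164} (2024), 404--442.

\bibitem{GHS} {\sc Gy\'arf\'as, A., Hubenko, A., and Solymosi, J.} Large cliques in $C_4$-free graphs. {\em Combinatorica 22} (2002), 269--274.

\bibitem{Kor} {\sc Korhonen, T.} Grid induced minor theorem for graphs of small degree. {\em J. Combin. Theory Ser. B 160} (2023), 206--214.

\bibitem{MMN} {\sc Majewski, K., Masa\v{r}\'ik, T., Novotn\'a, J., Okrasa, K., Pilipczuk, M., Rz\k{a}\.zewski, P., and Soko\l{}owski, M.} Max Weight Independent Set in graphs with no long claws: An analog of the Gy\'arf\'as' path argument. arXiv:2203.04836.

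\bibitem{ST} {\sc Sintiari, N.~L.~D., and Trotignon, N.} (Theta, triangle)-free and (even hole, $K_4$)-free graphs. Part 1: Layered wheels. {\em J. Graph Theory 97} (2021), 475--509.

\bibitem{Wagon} {\sc Wagon, S.} A bound on the chromatic number of graphs without certain induced subgraphs. {\em J. Combin. Theory Ser. B 29} (1980), 345--346.

\end{thebibliography}

\end{document}
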